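# Minimax rates for functional additive regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine minimax rates for functional additive regression (FAR), in which a scalar response depends on at most $s$ of $p$ curves, each through an unknown index and an unknown link. For prediction we find the worst-case rate over deterministic designs, up to constants, for all $n,s,p$ and every smoothness of the curves and links. One adaptive estimator attains it, with no condition on the dependence between predictors. The rate changes form at effective smoothness $1/2$, where we identify the exact logarithmic factor. For the individual regression functions, we improve the main theorem of Fan, James and Radchenko under fewer assumptions and give a matching lower bound. For independent predictors no compatibility condition is needed, and their rate $s^{11/10}n^{-2/5}+s\sqrt{\log p/n}$ improves to the optimal $sn^{-2/5}+s\sqrt{\log(ep/s)/n}$.

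## 1. Introduction

A standard way to regress a scalar nonlinearly on a curve is to pass a linear functional of the curve through an unknown link (James and Silverman, 2005; Chen, Hall and Müller, 2011). Fan, James and Radchenko (2015), henceforth FJR, studied the high-dimensional version

$$
Y_i=\sum_{j=1}^p f_{0j}(X_{ij})+\varepsilon_i,\qquad f_{0j}(x)=g_j\Big(\int_0^1\beta_j(t)x(t)\,dt\Big),\qquad i=1,\dots,n, \tag{1}
$$

with at most $s$ nonzero components. Their main result, Theorem 3, concerns curves and links of smoothness two. It uses $q$ basis functions for each index and $d\lesssim q$ splines for each link, and bounds $\sum_j\|\hat f_j-f_{0j}\|_n$ by a multiple of

$$
s\sqrt{q/n}+s\sqrt{\log p/n}+sd^{-2}+s^2n^{1/2}d^{-4}q^{-1/2}. \tag{2}
$$

At best this is $s^{11/10}n^{-2/5}+s\sqrt{\log p/n}$. Besides a compatibility condition, the theorem assumes regular index distributions and local identifiability of the indices. No lower bound is given.

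More is known for scalar predictors. Following Meier, van de Geer and Bühlmann (2009), the squared error rate $s\{n^{-2\gamma/(2\gamma+1)}+\log p/n\}$ for smoothness $\gamma>1/2$ was obtained by Koltchinskii and Yuan (2010), Raskutti, Wainwright and Yu (2012), Tan and Zhang (2019) and, adaptively, Yao and Zhang (2020). These results use compatibility or distributional conditions on the design. Yuan and Zhou (2016) treat approximate sparsity, and Ferrere, Gamboa and Loubes (2026) treat dependent designs with bounded joint densities. In all of this work a component ranges over a linear space of functions of an observed covariate, which excludes (1). Gaïffas and Lecué (2007) and Baraud and Birgé (2014) cover unknown finite-dimensional indices, but do not aim at the sharp dependence on $s$. For linear models, it is known that optimal prediction needs no design condition (Rigollet and Tsybakov, 2011).

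The main difficulty in (1) is that the $s$ approximation errors may point in the same direction. This is the origin of the factor $s^{1/10}$. Bhattacharya, Fan and Mukherjee (2024) meet a related problem in interaction models and address it by debiasing. We instead replace each component by a random approximation whose bias is negligible, so that the errors add in squares on every design. The device is a multilevel form of Maurey's sampling argument. It draws on work on convex hulls (Carl, Kyrezi and Pajor, 1999; Gao, 2001) and on multilevel Monte Carlo (Giles, 2008; Rhee and Glynn, 2015).

We make three contributions. First, we find the minimax prediction rate over arbitrary designs in the whole parameter range. Second, we replace (2) by

$$
sn^{-2/5}+s\sqrt{\log(ep/s)/n}+s^{3/2}d^{-2}, \tag{3}
$$

keeping only the compatibility condition among the three design conditions of FJR. We show that each term of (3) is necessary under that condition. Third, for independent predictors we remove both the compatibility condition and the last term of (3), and extend the result to all smoothness levels.

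Section 2 defines the estimators and Section 3 states the results. Section 4 discusses limitations. The conditions and proofs are in the appendices.

## 2. Multilevel functional additive regression

### 2.1. Functional index models

Fix an orthonormal basis $\{b_k\}$ of $L^2[0,1]$. For $\alpha\ge0$, the curves lie in

$$
\mathcal E=\Big\{x:\sum_k k^{2\alpha}\langle x,b_k\rangle^2\le1\Big\}.
$$

For $\gamma>0$, let $\mathcal G$ be the Hölder ball on $[-1,1]$: derivatives up to order $\lceil\gamma\rceil-1$ are bounded by one, and the last of these is Hölder with exponent $\gamma-\lceil\gamma\rceil+1$ and constant one. Put

$$
\mathcal K=\{x\mapsto g(\langle\beta,x\rangle):g\in\mathcal G,\ \|\beta\|\le1\}.
$$

Let $\mathcal F(s)$ consist of the tuples $(f_{01},\dots,f_{0p})\in\mathcal K^p$ with at most $s$ nonzero entries, where $1\le s\le p$. Write $\mathfrak M_0=\{j:f_{0j}\ne0\}$ and $f_0=\sum_jf_{0j}$. Other radii affect only constants, by rescaling. The setting of FJR is $\alpha=\gamma=2$.

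On a deterministic design we identify a function with its vector of values, and set $\|f\|_n^2=n^{-1}\sum_if_i^2$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\alpha$, $\gamma$ and the noise level $\sigma$.

### 2.2. Prediction criterion

A *code* on a countable set of descriptions is a length function $L$ with $\sum e^{-L}\le1$. For example, $\ell(z)=2\log(3+|z|)$ is a code on the integers.

Let $V_0\subset V_1\subset\cdots$ be subspaces of a normed space with $\dim V_t\le2^t$. For $k\ge1$, fix a $2^{-k}$-net $\mathcal N_{tk}$ of the unit ball of $V_t$ with at most $(1+2^{k+1})^{2^t}$ points. A *codeword* is a sum $\sum_{t=0}^l2^{z_t}v_t$, with $z_t\in\mathbb Z$ and $v_t\in\mathcal N_{tk}$. Its length is

$$
\ell(k)+\ell(l)+\sum_{t=0}^l\{\ell(z_t)+\log|\mathcal N_{tk}|\}.
$$

We use this construction twice. For *link codewords*, $V_t$ consists of the polynomials of degree below $2^t$, with the supremum norm on $[-1,1]$. For the *index codewords* of predictor $j$, $V_t\subset(\mathbb R^n,\|\cdot\|_n)$ is spanned by the first $2^t$ vectors of uncentered principal component scores of $X_{1j},\dots,X_{nj}$.

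An *atom* for predictor $j$ is a vector $A=(G([U_i]))_{i\le n}$. Here $G$ is a link codeword, $U$ is an index codeword, and $[\cdot]$ denotes clipping to $[-1,1]$. The length $L(A)$ is the sum of the two lengths.

A *candidate* consists of a set $S$ of predictors and, for each $j\in S$, a list of $n_j$ pairs $(w,A)$, with $w$ an integer and $A$ an atom for $j$. Its value $f$ is the sum of all the terms $wA$, and its length is

$$
L(f)=\ell(|S|)+\log\binom p{|S|}+\sum_{j\in S}\ell(n_j)+\sum_{(w,A)}\{\ell(w)+L(A)\}.
$$

This is again a code. The estimator $\hat f$ minimizes

$$
\|Y-f\|_n^2+8\sigma^2L(f)/n \tag{4}
$$

over all candidates. It does not use $s$, $\alpha$ or $\gamma$.

### 2.3. Estimating the components

Let $\mathcal S_j\subset\mathbb R^n$ be working classes containing zero. We apply the FAR criterion of FJR to the denoised response $\hat f$. That is, $\tilde f_j\in\mathcal S_j$ minimize, to within $\lambda^2$,

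$$
\Big\|\hat f-\sum_jf_j\Big\|_n^2+\lambda\sum_j\|f_j\|_n. \tag{5}
$$

The *spline classes* of FJR consist of the empirically centered vectors $(g(\langle\beta,X_{ij}\rangle))_{i\le n}$, where $\beta$ is a unit vector in the span of $b_1,\dots,b_q$. The link $g$ lies in the $d$-dimensional space of cubic splines with uniform knots on the range of the index values.

## 3. Theory

Define

$$
\nu=\min(\gamma,1),\qquad a=\alpha+\tfrac12,\qquad \kappa=\min(\gamma,\nu a),\qquad r_n=n^{-\kappa/(2\kappa+1)}+\sqrt{\log(ep/s)/n}.
$$

We call $\kappa$ the effective smoothness. In the setting of FJR, $\kappa=2$.

### 3.1. Prediction theory

Let $\tau=1$ if $\kappa=\gamma$, and $\tau=1-\nu$ otherwise. Put $\Psi_n=\rho_n+s\log(ep/s)/n$, where

$$
\rho_n=\begin{cases}
s\,n^{-2\kappa/(2\kappa+1)},&\kappa>1/2,\\
s\,n^{-1/2}\{\log(es)\}^{\tau},&\kappa=1/2,\\
s^{2/(2\kappa+1)}\,n^{-2\kappa/(2\kappa+1)},&\kappa<1/2.
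\end{cases}
$$

Condition 1 in Appendix A says only that the model holds with sub-Gaussian errors.

**Theorem 1.** *Let $\alpha\ge0$, $\gamma>0$, $n\ge1$ and $1\le s\le p$.*

*(a) Under Condition 1, for every deterministic design and every $x>0$, with probability at least $1-2e^{-x}$,*

$$
\|\hat f-f_0\|_n^2\le C(\Psi_n+x/n).
$$

*(b) For independent $N(0,\sigma^2)$ errors, with the infimum taken over all estimators,*

$$
\sup_{X_{ij}\in\mathcal E}\ \inf_{\check f}\ \sup_{\mathcal F(s)}\ \mathbb E\|\check f-f_0\|_n^2\asymp\min(1,\Psi_n).
$$

When $\kappa=\gamma$, the lower bound uses only multiples of a single curve. The theorem therefore also gives the worst-case rate for ordinary sparse additive models with Hölder components, at every smoothness $\gamma>0$.

### 3.2. Component theory

Condition 2 in Appendix A is the compatibility condition of FJR, with constant $\phi$.

**Theorem 2.** *(a) Suppose that $\kappa>1/2$ and that Conditions 1 and 2 hold. Suppose each $f_{0j}$ is within $\delta$ of a member of $\mathcal S_j$, and let $\lambda\asymp r_n+\sqrt s\,\delta$. Then, with probability at least $1-2\exp(-nsr_n^2)$,*

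$$
\sum_{j=1}^p\|\tilde f_j-f_{0j}\|_n\le C\phi^{-2}(sr_n+s^{3/2}\delta).
$$

*For $\alpha=\gamma=2$ and the spline classes with $q\gtrsim d$, one may take $\delta\asymp d^{-2}$, which gives (3).*

*(b) Let $\alpha=\gamma=2$, and let the errors be independent $N(0,\sigma^2)$. Suppose that $n$ is a power of two, $2\le s\le d^4$ and $s^2+s\log(ep/s)\le cn$. There is a design in $\mathcal E$ on which the spline classes satisfy the compatibility condition with $\phi=1/3$ for every set of at most $s$ predictors, and on which every estimator satisfies*

$$
\sum_j\|\check f_j-f_{0j}\|_n\ge c\,(sr_n+s^{3/2}d^{-2})
$$

*with probability at least $c$, for some element of $\mathcal F(s)$ with centered components.*

The bound (3) never exceeds a multiple of (2). Indeed, the first and last terms of (2) have geometric mean $s^{3/2}d^{-2}$, and $\sqrt{q/n}+d^{-2}\gtrsim n^{-2/5}$. Once $d\gtrsim s^{1/4}n^{1/5}$, (3) is of order $sr_n$, which removes the factor $s^{1/10}$. At the particular choice $q\asymp d\asymp(sn)^{1/5}$, the polynomial terms of (2) and (3) agree. Part (b) shows that this is unavoidable if compatibility is assumed only at that resolution.

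Theorem 2 does not use Conditions 3(E) and 4(B) of FJR. These are restrictive. For instance, the index in direction $b_q$ is confined to an interval of length $O(q^{-2})$, so the index densities in their Condition 3(E) cannot be bounded uniformly over directions as $q\to\infty$.

As in FJR, the estimates can be thresholded. Discard those with $\|\tilde f_j\|_n\le\lambda$. This adds at most $s\lambda$ to the error, and for fixed $\phi$ it leaves $O(s)$ predictors, since each retained noise predictor contributes more than $\lambda$ to the error.

### 3.3. Independent predictors

Under Condition 3 the predictors are random and mutually independent, with arbitrary unknown laws on $\mathcal E$. Write $\|\cdot\|_P$ and $\operatorname{sd}$ for the $L^2$ norm and standard deviation at a new observation. Components are identified only up to constants, so $\operatorname{sd}$ is the appropriate loss.

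**Theorem 3.** *Let $\alpha\ge0$ and $\gamma>0$, and suppose that Conditions 1 and 3 hold.*

*(a) There is an estimator $\hat f=\hat\mu+\sum_{j\in\hat S}\hat f_j$, depending only on $\alpha,\gamma,\sigma$, such that whenever $sr_n^2\to0$,*

$$
\|\hat f-f_0\|_P^2=O_P(sr_n^2),\qquad|\hat S|=O_P(s),\qquad\sum_{j=1}^p\operatorname{sd}(\hat f_j-f_{0j})=O_P(sr_n).
$$

*Here $\hat f_j=0$ for $j\notin\hat S$. The bounds are uniform over $\mathcal F(s)$ and over the laws of the predictors.*

*(b) If the errors are $N(0,\sigma^2)$ and $r_n\le1$, there are predictor laws under which every estimator has $\sum_j\operatorname{sd}(\check f_j-f_{0j})\ge csr_n$ with probability at least $c$, for some element of $\mathcal F(s)$.*

Thus the additional cost at $\kappa\le1/2$ in Theorem 1 does not arise for independent predictors.

## 4. Discussion

For $\kappa>1/2$, dependence between the curves does not affect the order of the worst-case prediction error. It does affect how the fit can be divided among the predictors, and Theorem 2 measures that effect.

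The results have three limitations. Like those of FJR, they concern global minimizers of nonconvex criteria, and we do not give an efficient algorithm. The lower bound in Theorem 2(b) is proved only in the stated range, which includes the restriction $s\lesssim\sqrt n$. Finally, the component estimators use the smoothness, although the prediction estimator (4) does not.

## Appendix A: Technical conditions and proofs of Theorems 1(a) and 2(a)

### A.1. Conditions

**Condition 1.** Model (1) holds with $X_{ij}\in\mathcal E$ and $(f_{0j})\in\mathcal F(s)$. The errors are independent, and $\mathbb Ee^{t\varepsilon_i}\le e^{\sigma^2t^2/2}$ for all real $t$.

**Condition 2.** The vectors $f_{0j}$ are empirically centered. There is $\phi\in(0,1]$ such that, whenever $h_j\in\mathcal S_j-\mathcal S_j$ and $\sum_{j\notin\mathfrak M_0}\|h_j\|_n\le3\sum_{j\in\mathfrak M_0}\|h_j\|_n$,

$$
\phi^2\sum_{j\in\mathfrak M_0}\|h_j\|_n^2\le\Big\|\sum_jh_j\Big\|_n^2.
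$$

**Condition 3.** The curves $X_{ij}$ are independent of each other and of the errors. The law of $X_{ij}$ does not depend on $i$.

### A.2. Preliminaries

The first lemma is a standard minimum description length bound (Barron and Cover, 1991; Zhang, 2006). It covers both deterministic designs and random designs with independent rows. Put

$$
H(f)=-\frac1n\sum_i\log\mathbb E\exp\{-(f-f_0)^2(X_i)/(8\sigma^2)\}.
$$

**Lemma 1.** *Let $\hat f$ minimize (4) over a nonrandom countable family with code $L$. For every member $f$ of the family,*

$$
\mathbb E\{H(\hat f)+L(\hat f)/n\}\le\mathbb E\|f-f_0\|_n^2/(4\sigma^2)+2L(f)/n.
$$

*For a deterministic design, with probability at least $1-2e^{-x}$,*

$$
\|\hat f-f_0\|_n^2\le4\|f-f_0\|_n^2+16\sigma^2L(f)/n+12\sigma^2x/n.
$$

*Proof.* Let $Z(f)=\|f-f_0\|_n^2-2\langle\varepsilon,f-f_0\rangle_n$. The sub-Gaussian bound gives $\mathbb E\exp\{-nZ(f)/(4\sigma^2)\}\le e^{-nH(f)}$. Summing over the family shows that

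$$
T=nH(\hat f)-nZ(\hat f)/(4\sigma^2)-L(\hat f)
$$

satisfies $\mathbb Ee^T\le1$. By the definition of $\hat f$,

$$
nH(\hat f)+L(\hat f)\le T+nZ(f)/(4\sigma^2)+2L(f).
$$

Since $\mathbb ET\le0$, the first claim follows. For a deterministic design, $H(f)=\|f-f_0\|_n^2/(8\sigma^2)$. Each of the bounds $T\le x$ and $Z(f)\le2\|f-f_0\|_n^2+2\sigma^2x/n$ fails with probability at most $e^{-x}$. ∎

The next lemma is a coding version of the entropy bound of Lorentz (1966).

**Lemma 2.** *In the construction of Section 2.2, let $\|x\|\le1$ and $b>0$. There are codewords $x_l$, $l\ge0$, of length at most $C_b2^l$, such that*

$$
2^{bl}\|x-x_l\|\le2^{-l}+\sum_{t\le l}2^{t-l}\,2^{bt}\operatorname{dist}(x,V_t).
$$

*Proof.* Fix $k$ with $\theta=2^{2-k}\le2^{-b-1}$. Put $x_{-1}=0$, $u_{-1}=1$ and $u_t=\operatorname{dist}(x,V_t)+\theta u_{t-1}$.

Suppose $x_{t-1}\in V_t$ and $\|x-x_{t-1}\|\le u_{t-1}$. A best approximation $y\in V_t$ to $x-x_{t-1}$ has norm at most $2u_{t-1}$. Choose $z_t$ with $2u_{t-1}\le2^{z_t}<4u_{t-1}$, and $v_t\in\mathcal N_{tk}$ within $2^{-k}$ of $2^{-z_t}y$. Then $x_t=x_{t-1}+2^{z_t}v_t$ satisfies $\|x-x_t\|\le u_t$.

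Solving the recursion for $u_t$ gives the error bound. Since $\theta^{t+1}\le u_t\le2$, we have $|z_t|\le C_b(1+t)$, which gives the length bound. ∎

**Lemma 3.** *For each $j\in\mathfrak M_0$ there are atoms $A_{jl}$, $l\ge0$, and numbers $c_{jl}\ge0$ with $\sum_lc_{jl}\le C$, such that $L(A_{jl})\le C2^l$ and*

$$
\|f_{0j}-A_{jl}\|_n\le C\{2^{-\gamma l}+(2^{-al}c_{jl})^\nu\}\lesssim2^{-\kappa l}. \tag{6}
$$

*Proof.* By Jackson's theorem, polynomials of degree below $2^t$ approximate $g_j$ uniformly to within $C2^{-\gamma t}$. Lemma 2 therefore gives link codewords $G_l$ with error at most $C2^{-\gamma l}$.

Let $(\mu_k,e_k)$ be the ordered eigenpairs of $\Gamma=n^{-1}\sum_iX_{ij}\otimes X_{ij}$. By Ky Fan's principle, $\sum_{k>m}\mu_k\le\sum_{k>m}\langle\Gamma b_k,b_k\rangle$ for every $m\ge0$. Summation by parts gives $\sum_kk^{2\alpha}\mu_k\le1$. Since $\mu_k$ is nonincreasing, it follows that $\sum_t2^{2at}\mu_{2^t}\le C$.

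Put $u=(\langle\beta_j,X_{ij}\rangle)_{i\le n}$ and $B_t^2=\sum_{2^t<k\le2^{t+1}}\langle\beta_j,e_k\rangle^2$. Then $\operatorname{dist}(u,V_l)\le\sum_{t\ge l}\mu_{2^t}^{1/2}B_t$ and $\sum_tB_t^2\le1$. By the Cauchy–Schwarz inequality,

$$
\sum_l2^{al}\operatorname{dist}(u,V_l)\lesssim\sum_t2^{at}\mu_{2^t}^{1/2}B_t\le C.
$$

Lemma 2 now gives index codewords $U_l$ for which $c_{jl}=2^{al}\|u-U_l\|_n$ has bounded sum.

Finally, $|g_j(y)-g_j(y')|\le|y-y'|^\nu$, and clipping can only move $U_l$ closer to $u$. Jensen's inequality gives

$$
\|g_j(u)-G_l([U_l])\|_n\le\|g_j-G_l\|_\infty+\|u-U_l\|_n^\nu.\qquad∎
$$

### A.3. Main body of the proofs

*Proof of Theorem 1(a).* By Lemma 1, it suffices to find a candidate with $\|f-f_0\|_n^2+L(f)/n\lesssim\Psi_n$. We construct one at random.

Choose integers $l_0\le l_1$ with $2^{l_0}\asymp n^{1/(2\kappa+1)}$ and $2^{l_1}\asymp(s^2n)^{1/(2\kappa+1)}$. Let $\Delta_{jl}$ be the sum of the middle expressions in (6) at levels $l$ and $l-1$, taking $C\ge1$ there. Then

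$$
\|A_{jl}-A_{j,l-1}\|_n\le\Delta_{jl},\qquad2^{-\gamma l}\le\Delta_{jl}\lesssim2^{-\kappa l}.
$$

Put $w_{jl}=\lceil2^{l/2}/(\sqrt n\,\Delta_{jl})\rceil$, and let $\xi_{jl}$ be independent Bernoulli variables with means $1/w_{jl}$. Define

$$
\bar f=\sum_{j\in\mathfrak M_0}\Big\{A_{jl_0}+\sum_{l_0<l\le l_1}\xi_{jl}w_{jl}(A_{jl}-A_{j,l-1})\Big\}.
$$

The mean of $\bar f$ is $\sum_jA_{jl_1}$. By independence,

$$
\mathbb E\|\bar f-f_0\|_n^2\le Cs^22^{-2\kappa l_1}+\sum_{j,l}(w_{jl}-1)\Delta_{jl}^2.
$$

Since $\ell(w_{jl})\lesssim1+l$, a retained increment adds at most $C2^l$ to the length. Hence

$$
\mathbb EL(\bar f)\lesssim s\log(ep/s)+s2^{l_0}+\sum_{j,l}2^l/w_{jl}.
$$

Both $(w_{jl}-1)\Delta_{jl}^2$ and $2^l/(nw_{jl})$ are at most $n^{-1/2}2^{l/2}\Delta_{jl}$. Some realization of $\bar f$ therefore satisfies

$$
\|\bar f-f_0\|_n^2+\frac{L(\bar f)}n\lesssim\frac{s\log(ep/s)}n+\frac{s2^{l_0}}n+s^22^{-2\kappa l_1}+\frac1{\sqrt n}\sum_{j\in\mathfrak M_0}\sum_{l_0<l\le l_1}2^{l/2}\Delta_{jl}.
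$$

The second and third terms are $O(\rho_n)$. For the last term there are three cases.

*Case (i): $\kappa>1/2$.* The inner sum is $O(2^{(1/2-\kappa)l_0})$, so the term is $O(sn^{-2\kappa/(2\kappa+1)})$.

*Case (ii): $\kappa<1/2$.* The inner sum is $O(2^{(1/2-\kappa)l_1})$, so the term is $O(s^{2/(2\kappa+1)}n^{-2\kappa/(2\kappa+1)})$.

*Case (iii): $\kappa=1/2$.* There are $N\lesssim\log(es)$ levels. If $\gamma=1/2$, the inner sum is $O(N)$. Otherwise $\gamma>1/2$ and $\nu a=1/2$. The inner sum is then at most $C+C\sum_{l_0\le l\le l_1}c_{jl}^\nu\lesssim(N+1)^{1-\nu}$, by Hölder's inequality.

In each case the last term is $O(\rho_n)$. ∎

*Proof of Theorem 2(a).* Choose $f_j^*\in\mathcal S_j$ within $\delta$ of $f_{0j}$, with $f_j^*=0$ outside $\mathfrak M_0$. Put $B=\|\hat f-\sum_jf_j^*\|_n^2+\lambda^2$. Since $\Psi_n\asymp sr_n^2$, Theorem 1(a) gives, with the stated probability,

$$
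B\lesssim sr_n^2+s^2\delta^2+\lambda^2\lesssim s\lambda^2.
$$

Let $h_j=\tilde f_j-f_j^*$ and $h=\sum_jh_j$. Let $T_0$ and $T_1$ be the sums of $\|h_j\|_n$ over $\mathfrak M_0$ and over its complement. Comparing (5) at $\tilde f$ and at $f^*$ gives

$$
\tfrac12\|h\|_n^2+\lambda T_1\le2B+\lambda T_0.
$$

If $\lambda T_0\le B$, then $T_0+T_1\le4B/\lambda\lesssim s\lambda$. Otherwise $T_1\le3T_0$ and $\|h\|_n^2\le6\lambda T_0$. Condition 2 then gives $T_0^2\le6s\lambda T_0/\phi^2$, so $T_0+T_1\le24s\lambda/\phi^2$. Adding $s\delta$ proves the bound.

Now let $\alpha=\gamma=2$. Truncating $\beta_j$ after $q$ coefficients moves every index by at most $q^{-2}$. Cubic splines with uniform knots approximate $g_j$ to within $Cd^{-2}$ on the range of the truncated index (DeVore and Lorentz, 1993). The spline class is unchanged by rescaling the index, and centering does not increase the error. Hence $\delta\lesssim q^{-2}+d^{-2}$. ∎

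## Appendix B: Proof of Theorem 3(a)

Let $n\ge2$ and $m=\lceil n^{1/(2\kappa+1)}/2\rceil$. We use the first $m$ observations to build finite classes, and the remaining observations, at least $n/3$ in number, to select among them.

### B.1. Preliminaries

**Lemma 4.** *From $X_{1j},\dots,X_{mj}$ one can construct a class $\mathcal C_j$ of at most $e^{C_0m}$ functions bounded by one, with $C_0\ge1$, such that for every $f\in\mathcal K$,*

$$
\mathbb E\min_{f'\in\mathcal C_j}\|f'-f\|_P^2\lesssim m^{-2\kappa}.
$$

*Proof.* Apply the Gram–Schmidt procedure to $b_1,\dots,b_m,X_{1j},\dots,X_{mj}$. This gives $e_1,\dots,e_{2m}$, where a dependent vector yields zero. Let $f=g(\langle\beta,\cdot\rangle)$, and let $\beta^{(t)}$ be the projection of $\beta$ on the span of $e_1,\dots,e_{m+t}$.

The residual of $X_{tj}$ at its Gram–Schmidt step is parallel to $e_{m+t}$ and has norm at most $m^{-\alpha}$. Hence

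$$
\sum_{t=1}^m\langle\beta-\beta^{(t-1)},X_{tj}\rangle^2\le m^{-2\alpha}\sum_{t=1}^m\langle\beta,e_{m+t}\rangle^2\le m^{-2\alpha}.
$$

Since $X_{tj}$ is independent of $\beta^{(t-1)}$, some $t<m$ satisfies $\mathbb E\|\langle\beta-\beta^{(t)},\cdot\rangle\|_P^2\le m^{-2a}$.

Round the coordinates $y_k$ of this $\beta^{(t)}$, independently and without bias, to adjacent multiples $z_kw_k$ of $w_k=m^{-1/2}\min(1,k/m)^\alpha$. Call the result $\beta'$. For every $x\in\mathcal E$, the expectation over the rounding satisfies

$$
\mathbb E\langle\beta'-\beta^{(t)},x\rangle^2\le\sum_kw_k^2\langle x,e_k\rangle^2\le m^{-2a}.
$$

For every outcome of the rounding,

$$
\sum_{k\le2m}\ell(z_k)\le2\sum_{k\le2m}\log(4+\sqrt m\,|y_k|)+2\alpha\sum_{k\le m}\log(m/k)\le Cm.
$$

Because $\ell$ is a code, at most $e^{Cm}$ integer vectors $z$ satisfy $\sum_k\ell(z_k)\le Cm$.

Let $\mathcal C_j$ consist of the functions $[G([\langle\beta',\cdot\rangle])]$, where $\beta'=\sum_kz_kw_ke_k$ for such a $z$, and $G$ is a link codeword of length at most $Cm$. As in Lemma 3, the expected squared error of the best member is at most $C(m^{-2\gamma}+m^{-2\nu a})$. ∎

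### B.2. Main body of the proof

The candidates are $f=z/n+\sum_{j\in S}f_j$, with $z\in\mathbb Z$ and $f_j\in\mathcal C_j$. Give them the code

$$
L(f)=\ell(z)+\ell(|S|)+\log\binom p{|S|}+C_0m|S|,
$$

and minimize (4) on the remaining observations.

For comparison, take $S=\mathfrak M_0$, the best members of the classes $\mathcal C_j$, and an intercept that corrects the mean to within $1/n$. Then $|z|\le2sn+1$ and $L(f)\lesssim nsr_n^2$. Independence of the predictors and Lemma 4 give $\mathbb E\|f-f_0\|_P^2\lesssim sr_n^2$. Applying Lemma 1 conditionally on the first $m$ observations yields

$$
\mathbb E\{H(\hat f)+L(\hat f)/n\}\lesssim sr_n^2. \tag{7}
$$

For any candidate, $h=f-f_0$ is a constant plus a sum of independent centered variables bounded by four. With $v=\mathbb Eh^2$, this gives $\mathbb Eh^4\le Cv(1+v)$. Taking $T=2C(1+v)\ge1$, we obtain $\mathbb E\min(h^2,T)\ge v-\mathbb Eh^4/T\ge v/2$. Thus

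$$
H(f)\gtrsim\mathbb E\min(h^2,1)\gtrsim v/(1+v).
$$

Since $sr_n^2\to0$, (7) implies $\|\hat f-f_0\|_P^2=O_P(sr_n^2)$.

If $u=|\hat S|/s\ge1$, then

$$
L(\hat f)\ge|\hat S|\{m+\log(p/|\hat S|)\}\ge\frac u{1+\log u}\,s\{m+\log(p/s)\}\gtrsim\frac u{1+\log u}\,nsr_n^2.
$$

So (7) also gives $|\hat S|=O_P(s)$. Finally, $\sum_j\operatorname{sd}^2(\hat f_j-f_{0j})\le\|\hat f-f_0\|_P^2$, and at most $s+|\hat S|$ terms are nonzero. The Cauchy–Schwarz inequality completes the proof. ∎

## Appendix C: Proofs of the lower bounds

### C.1. Preliminaries

We use Fano's method in the following form (Tsybakov, 2009, Chapter 2). Suppose $M\ge2$ models are $2t$-separated in a pseudometric, and their pairwise Kullback–Leibler divergences are at most $c\log M$ for a small enough $c$. Then any estimator errs by at least $t$, with probability bounded below, under one of the models.

The next lemma allows us to work with families that are far from orthogonal.

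**Lemma 5.** *Let $v_1,v_2,\dots$ be finitely many nonzero vectors in a $D$-dimensional subspace of $(\mathbb R^n,\|\cdot\|_n)$, and let $\xi$ be a standard Gaussian vector in that subspace. Put*

$$
W=\sum_k\|v_k\|_n,\qquad z=\sum_k\operatorname{sign}(\langle\xi,v_k\rangle_n)\,v_k,\qquad Q=\mathbb E\|z\|_n^2.
$$

*Suppose $Q\le CW^2/D$. With $N(0,\sigma^2)$ errors, the minimax squared risk over the means $t\sum_k\pm v_k$, $0\le t\le1$, is at least $c\min(W^2/D,D/n)$.*

*Proof.* Use the prior $tz$, where $t=\min\{1,\sigma W/(4\sqrt n\,Q)\}$. Put $\hat z=\mathbb E(z\mid Y)$.

The mutual information between $\xi$ and $Y$ is at most $nt^2Q/(2\sigma^2)$. A law with mean $\mu$ has divergence at least $\|\mu\|_n^2/2$ from the standard Gaussian. Hence $\mathbb E\|\mathbb E(\xi\mid Y)\|_n^2\le nt^2Q/\sigma^2$. Since $\mathbb E\|\hat z\|_n^2\le Q$, it follows that

$$
\mathbb E\langle\xi,\hat z\rangle_n\le t\sqrt n\,Q/\sigma\le W/4.
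$$

On the other hand, $\mathbb E\langle\xi,z\rangle_n=\sqrt{2/\pi}\,W$. Therefore

$$
W/2\le\mathbb E\langle\xi,z-\hat z\rangle_n\le(D\,\mathbb E\|z-\hat z\|_n^2)^{1/2}.
$$

The Bayes risk is thus at least $t^2W^2/(4D)$, which is of the stated order. ∎

**Lemma 6.** *Let $D\ge4$ be a power of two. Let $\mathcal L$ be a set of $N\ge1$ powers of two in $[1,D/4]$, with consecutive ratios $16$, and suppose $N=1$ unless $\kappa=1/2$. There are points $x_1,\dots,x_D\in\mathcal E$, a number $A\asymp N^{\tau-1}$, and vectors $\psi_{mk}\in[-1,1]^D$ for $m\in\mathcal L$, $1\le k\le m$, with the following properties.*

*(i) The vector $\psi_{mk}$ is supported on the $k$th of $m$ equal consecutive blocks. Its entries sum to zero, and their squares sum to at least $D/(4m)$.*

*(ii) For all signs $\omega_{mk}$, the vector $A\sum_{m,k}m^{-\kappa}\omega_{mk}\psi_{mk}$ lists the values at $x_1,\dots,x_D$ of a member of $\mathcal K$ that vanishes at zero.*

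*Proof.* Suppose first that $\kappa=\gamma$. Take $x_i=t_ib_1$ with $t_i=(i-1/2)/D$, and $\beta=b_1$. Let $\psi$ be smooth, supported in $(0,1)$, antisymmetric about $1/2$, bounded by one, and equal to one on $[1/8,3/8]$. Put $\psi_{mk}(i)=\psi(mt_i-k+1)$ and

$$
g(t)=c\sum_{m,k}m^{-\gamma}\omega_{mk}\psi(mt-k+1).
$$

For $N=1$, this belongs to $\mathcal G$ when $c$ is small. For $\gamma=1/2$ the same holds for every $N$, because $\sum_{m\in\mathcal L}m^{-1/2}\min(1,m|t-t'|)\lesssim|t-t'|^{1/2}$.

Now suppose that $\kappa=\nu a<\gamma$. Let $\psi_{mk}$ equal $1$ and $-1$ on the two halves of its block, and set

$$
x_i=N^{-1/2}\sum_{m,k}(2m)^{-\alpha}\psi_{mk}(i)\,b_{m+k-1},\qquad\beta=N^{-1/2}\sum_{m,k}m^{-1/2}\omega_{mk}\,b_{m+k-1}.
$$

Then $x_i\in\mathcal E$ and $\|\beta\|=1$. Moreover $\langle\beta,x_i\rangle=\sum_m\delta_m\eta_m(i)$, where

$$
\delta_m=2^{-\alpha}N^{-1}m^{-a},\qquad\eta_m(i)=\sum_k\omega_{mk}\psi_{mk}(i)\in\{-1,1\}.
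$$

If $\gamma\ge1$, take $g(t)=t$. If $\gamma<1$, define $g(0)=0$ and $g(\sum_m\delta_m\eta_m)=c\sum_m\delta_m^\gamma\eta_m$ for all sign vectors $\eta$.

Successive $\delta_m$ decrease by a factor of at least four. Two sign vectors that first differ at $m$ thus give arguments at least $4\delta_m/3$ apart, and values at most $Cc\,\delta_m^\gamma$ apart. Likewise, with $m_0=\min\mathcal L$, each argument has modulus at least $2\delta_{m_0}/3$, and each value has modulus at most $Cc\,\delta_{m_0}^\gamma$. For small $c$, the function is therefore $\gamma$-Hölder with constant one on this finite set. McShane's extension theorem gives a member of $\mathcal G$. ∎

We also need a standard sparse family. Suppose that $p\ge101s$ and $s\log(ep/s)\le cn$. By Baraniuk et al. (2008), there is an $n\times p$ sign matrix $Z$ with

$$
\tfrac12\|y\|_2^2\le\|Zy\|_n^2\le\tfrac32\|y\|_2^2\quad\text{for all }101s\text{-sparse }y. \tag{8}
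$$

For even $n$, its columns can be taken centered, by stacking a matrix on its negative. By Massart (2007, Lemma 4.10), there is a set $\Omega$ of binary vectors with $s$ ones, pairwise Hamming distances at least $s/2$, and $\log|\Omega|\gtrsim s\log(ep/s)$. The *sparse family* is

$$
X_{ij}=Z_{ij}b_1,\qquad f_{0j}(x)=\theta\omega_j\langle b_1,x\rangle,\qquad\omega\in\Omega,\qquad\theta^2=c\log(ep/s)/n. \tag{9}
$$

For small $c$ it lies in $\mathcal F(s)$ and meets the divergence requirement of Fano's method. Its members are separated by a multiple of $\theta\sqrt s$ in prediction norm, and by $\theta s/2$ in the sum of component norms.

### C.2. Main body of the proofs

*Proof of Theorem 1(b).* The upper bound follows from part (a) and from the estimator $Y$, whose risk is $\sigma^2$. A two-point argument gives the lower bound $c/n$. It remains to prove the bounds $\min(1,\rho_n)$ and $\min\{1,s\log(ep/s)/n\}$ when these exceed a large multiple of $1/n$.

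For the second bound we may assume $p\ge101s$, since $\rho_n\ge s/n$. Apply (9). If $s\log(ep/s)>cn$, first decrease $s$, and then $p$ if necessary, until $s\log(ep/s)$ is at most $cn$ and still of order $n$.

For the first bound, let $D\ge4$ be the largest power of two not exceeding $n\min(1,\rho_n)$. Form $D$ groups of $\lfloor n/D\rfloor$ observations. Set the curves to zero for the remaining observations and for $j>s$.

Take a set $\mathcal L$ as in Lemma 6, with $m_0=\min\mathcal L\ge D/(4s)$. Let $\pi_1,\dots,\pi_s$ be independent uniform permutations of the groups. In group $i$, give predictor $j$ the value $x_{\pi_j(i)}$. We apply Lemma 5 to the vectors

$$
v_{jmk}=Am^{-\kappa}\,\psi_{mk}\circ\pi_j,
$$

viewed in the space of vectors that are constant on each group and zero elsewhere. All their signed sums, scaled by $t\in[0,1]$, belong to the model. Their norms do not depend on the permutations, and

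$$
W\asymp sA\sum_{m\in\mathcal L}m^{1/2-\kappa}.
$$

Write $z=\sum_jz_j$ according to the predictor. Since $\|z_j\|_\infty\lesssim Am_0^{-\kappa}$ and $sm_0\ge D/4$,

$$
\sum_j\|z_j\|_n^2\lesssim sA^2m_0^{-2\kappa}\lesssim W^2/D.
$$

Next consider vectors $v,v'$ belonging to different predictors, and let $\varrho$ be the cosine of the angle between them. By the Gaussian arcsine formula, their contribution to $Q$ is

$$
\|v\|_n\|v'\|_n\,\varrho\,\tfrac2\pi\arcsin\varrho\le\|v\|_n\|v'\|_n\,\varrho^2.
$$

Both vectors sum to zero, so the mean of $\varrho^2$ over the permutations is $1/(D-1)$. The cross terms thus have total mean at most $W^2/(D-1)$. Hence some choice of permutations gives $Q\lesssim W^2/D$.

It remains to choose $\mathcal L$ so that $W\gtrsim D/\sqrt n$. Lemma 5 then gives the lower bound $cD/n\asymp\min(1,\rho_n)$.

*Case (i): $\kappa>1/2$.* Use one level, the smallest power of two $m\ge\max\{1,D/(4s)\}$. Then $m\lesssim n^{1/(2\kappa+1)}$, so $W\asymp sm\cdot m^{-\kappa-1/2}\gtrsim D/\sqrt n$.

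*Case (ii): $\kappa<1/2$.* Use the single level $m=D/4$. Since $D\le(s^2n)^{1/(2\kappa+1)}$, we have $W\asymp sD^{1/2-\kappa}\ge D/\sqrt n$.

*Case (iii): $\kappa=1/2$.* Use all levels $(D/4)16^{-t}$, $t\ge0$, that are at least $\max\{1,D/(4s)\}$. Then $W\asymp sN^\tau$. If $s\le D/4$, then $N\asymp\log(es)$ and $W\asymp\sqrt n\,\rho_n\ge D/\sqrt n$. Otherwise $W\gtrsim s\gtrsim D$. ∎

*Proof of Theorem 3(b).* Apply Lemma 6 with one level $m\asymp n^{1/(2\kappa+1)}$ and $D=4m$. Let the predictors be independent and uniform on $x_1,\dots,x_D$. For $j\le s$ and a small constant $c'$, take

$$
f_{0j}=c'Am^{-\kappa}\sum_k\omega_{jk}\psi_{mk}.
$$

The Varshamov–Gilbert bound gives a set of sign arrays whose log-cardinality and pairwise Hamming distances are both of order $sm$. If two arrays differ in $k_j$ signs for predictor $j$, their distance in the component loss is at least a multiple of

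$$
c'm^{-\kappa}\sum_j\sqrt{k_j/m}\ge c'm^{-\kappa-1}\sum_jk_j\gtrsim c'sm^{-\kappa}.
$$

The divergences are $O(c'^2nsm^{-2\kappa})=O(c'^2sm)$. Fano's method gives the term $sn^{-\kappa/(2\kappa+1)}$.

This term dominates $s\sqrt{\log(ep/s)/n}$, up to a constant, unless $p\ge101s$. In that case, use (9) with independent random signs $Z_{ij}$. The divergence and separation bounds then hold without (8). ∎

*Proof of Theorem 2(b).* It suffices to construct a separate design for each of the three terms. Unused predictors are set to zero.

We use the following orthogonal array. Let $F$ be a field with $2^u$ elements, and let $\pi:F\to\mathbb F_2^t$ be a linear surjection. Index the rows by $(y,y')\in F\times\mathbb F_2^t$, and for $\zeta\in F$ let column $\zeta$ have entries $y'+\pi(\zeta y)$. Under a uniformly chosen row, the $2^u$ columns are uniform on $2^t$ symbols and pairwise independent.

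*The term $sn^{-2/5}$.* The preceding argument for this term used only pairwise independence. Here $D\asymp n^{1/5}$, so $D^2\le n$ and $sD\le n$. We can therefore realize the design by an orthogonal array with $n$ rows. Centered functions of different predictors are then orthogonal, and compatibility holds with $\phi=1$.

*The term $s\sqrt{\log(ep/s)/n}$.* We may assume $p\ge101s$, and we use (9) with centered columns. Every centered function of predictor $j$ is a multiple $y_j$ of column $j$.

To check compatibility, we follow Bickel, Ritov and Tsybakov (2009). Suppose $|S|\le s$ and $\|y_{S^c}\|_1\le3\|y_S\|_1$. Split $S^c$ into blocks of size $100s$, in decreasing order of $|y_j|$. The Euclidean norms of the blocks after the first sum to at most $0.3\|y_S\|_2$. By (8),

$$
\|Zy\|_n\ge\big(\sqrt{1/2}-0.3\sqrt{3/2}\big)\|y_S\|_2\ge\|y_S\|_2/3.
$$

*The term $s^{3/2}d^{-2}$.* Let $s'$ be the largest power of four not exceeding $s/2$. Let $R$ be the Hadamard matrix of order $s'$ that is a Kronecker power of $\mathbf 1\mathbf 1^T-2I_4$. Each row of $R$ sums to $\sqrt{s'}$.

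Index the observations by triples consisting of a sign $z$, a row $i$ of $R$, and a row of an orthogonal array with $16$ symbols and $s'$ columns. The number of triples is a power of two of order $s^2$, so they can be replicated equally to give $n$ observations. We view them as equally likely outcomes.

The first $s'$ predictors are $u_kb_1$, where $u_k=zR_{ik}$. The vectors $u_k$ are centered and orthonormal, and $\sum_ku_k=\sqrt{s'}\,z$.

The next $s'$ predictors are $t_jb_1$. Put $h=1/(4d)$. Let $t_j$ equal $hB_j$ or $1-hB_j$ with equal probability, where $B_j$ is Binomial$(4,1/2)$ conditioned on $(-1)^{B_j}=z$. All these conditional probabilities are multiples of $1/16$. Thus $t_j$ can be defined from $z$ and column $j$ of the array.

The values of $t_j$ range from $0$ to $1$, and they lie in the first and last knot intervals. On each of these intervals a spline is a cubic polynomial. Fourth differences annihilate cubics, so the conditional mean of any spline of $t_j$ does not depend on $z$. A centered spline of $t_j$ therefore has mean zero given $(z,i)$. The $t_j$ are also pairwise independent given $(z,i)$. It follows that the spline classes of all the predictors are mutually orthogonal, and compatibility holds with $\phi=1$.

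Now $g(t)=(h/\pi)^2\cos(\pi t/h)$ belongs to $\mathcal G$, and $g(t_j)=(h/\pi)^2z$. Hence

$$
\sum_jg(t_j)=\sum_k\theta u_k,\qquad\theta=(h/\pi)^2\sqrt{s'}\le1.
$$

The two sides describe elements of $\mathcal F(s)$ with centered components and the same distribution of the data. Their distance in the component loss is at least $s'\theta\asymp s^{3/2}d^{-2}$. Any estimator errs by at least half this distance, with probability at least $1/2$, under one of them. ∎
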